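\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\DontPrintSemicolon
\setlist{itemsep=0pt,parsep=0pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\swor}{\textnormal{\textsc{SWOR-Sliwin}}}
\newcommand{\ins}{\textnormal{\texttt{insert}}}
\newcommand{\smp}{\textnormal{\texttt{sample}}}
\newcommand{\draw}{\textnormal{\textsc{Draw}}}

\title{Optimal Parallel Sampling from a Sliding Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies sampling without replacement from the $w$ newest elements of
a stream that arrives in minibatches. The window size $w\le W$ and the sample
size $q\le s$ are given at query time. Tangwongsan and Tirthapura process a
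minibatch in $O(s+s\log(W/s))$ work and $O(\log W)$ depth. We show that a
minibatch of size $n$ requires $\Theta(n)$ work for $n\le s$ and
$\Theta(s+s\log(\min\{n,W\}/s))$ work otherwise. We attain this in the worst
case, with constant depth and optimal worst-case space. Queries can be answered
exactly in $O(q)$ worst-case work and constant depth, so every cost of the
problem is optimal at once. If disjoint windows must also yield independent
samples, queries take $O(q)$ expected work and $O(\log^* q)$ expected depth. The
latter drops to $O(1)$, under a mild assumption on concurrent writes, with
$O(s\log\log s)$ additional words.
\end{abstract}

\section{Introduction}

Suppose that a stream is delivered as a sequence of arrays, called minibatches.
Each can be processed in parallel while it is in memory, and is then lost.
Between arrivals, a user may ask for $q\le s$ distinct random elements among the
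$w\le W$ newest ones, where only $s$ and $W$ are known in advance. Write
\[
  H_s(n)=\sum_{a=1}^{n}\min\Bigl\{1,\frac sa\Bigr\},
\]
which equals $n$ for $n\le s$ and is $\Theta(s+s\log(n/s))$ for $n\ge s$.

Tangwongsan and Tirthapura~\cite{TT19} introduced this parallel problem. Their
main theorem gives $O(H_s(W))$ expected space, $O(H_s(W))$ work per minibatch,
$O(q)$ work per query, and $O(\log W)$ depth for both operations. Their insertion
revisits the whole structure, so a minibatch with one element costs as much as a
minibatch with $W$ elements. Sequentially, one element can be inserted in
constant time~\cite{THQ17}, but inserting a large minibatch this way takes linear
work and depth. This paper determines the cost for every minibatch size.

\subsection{Our Contributions}

All our samples are exactly uniform. Our bounds are listed below, up to constant
factors, for a minibatch of size $n\le W$. A dagger marks a bound that holds in
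expectation; the others hold on every execution.

\begin{center}\small
\begin{tabular}{lccccc}
\toprule
& & \multicolumn{2}{c}{\ins} & \multicolumn{2}{c}{\smp}\\
& space in words & work & depth & work & depth\\
\midrule
\cite{TT19} & $H_s(W)^\dagger$ & $H_s(W)^\dagger$ & $\log W^\dagger$ & $q^\dagger$ & $\log W^\dagger$\\
Theorem~\ref{thm:main} (independent) & $H_s(W)$ & $H_s(n)$ & $1$ & $q^\dagger$ & $\log^* q^\dagger$\\
Theorem~\ref{thm:static} & $H_s(W)$ & $H_s(n)$ & $1$ & $q$ & $1$\\
Theorem~\ref{thm:fresh} (independent) & $H_s(W)+s\log\log s$ & $H_s(n)$ & $1$ & $q^\dagger$ & $1^\dagger$\\
\midrule
Lower bound & $H_s(W)$ & $H_s(n)$ & $1$ & $q$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

\noindent\emph{$\rhd$~Optimal Work in Constant Depth.}
The insertion cost matches a lower bound that applies to each minibatch
separately. For the task as posed in~\cite{TT19}, Theorem~\ref{thm:static} is
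optimal in every column. It uses a one-time preprocessing step of $O(H_s(W))$
work.

\smallskip
\noindent\emph{$\rhd$~Independent Samples.}
Theorem~\ref{thm:static} reuses its random choices, so the answers to different
queries are correlated. The task allows this, but many applications do
not~\cite{BDM02,BOZ09}. Theorems~\ref{thm:main} and~\ref{thm:fresh} give
independent answers on disjoint windows. Theorem~\ref{thm:fresh} assumes that the
winner of a concurrent write depends only on the competing writes. It always
stores an optimal number of stream elements, and its number of words is optimal
whenever $W\ge s\log^{\varepsilon}s$ for a fixed $\varepsilon>0$.

\smallskip
There are three obstacles. First, the usual bucket hierarchy merges buckets level
by level, and a carry can reach every level at once. We run $s$ hierarchies on
staggered schedules and build each new bucket directly from the old state.
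Second, keeping stored samples distinct would need coordination during every
insertion. We let them coincide, and repair the collisions at query time with the
newest elements. Third, this repair needs duplicate detection and random
permutations, for which the algorithms we can cite do not give linear work in
constant depth. We move most of that computation ahead of the query.

\subsection{Related Work}

Babcock, Datar and Motwani~\cite{BDM02} introduced priority sampling for sliding
windows and also discussed periodic sampling, on which Section~\ref{sec:static}
builds. Gemulla and Lehner~\cite{GL08} proved space lower bounds. Braverman,
Ostrovsky and Zaniolo~\cite{BOZ09} obtained worst-case space bounds with
independence on disjoint windows. We use two of their ideas: thinning the sample
of a partly expired bucket, and forming a sample without replacement from
independent draws over nested ranges. The latter also underlies Floyd's
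algorithm~\cite{BF87}.

The closest sequential result is by Tao, Hu and Qiao~\cite{THQ17}, who achieve
optimal space and query time, $O(1)$ worst-case update time, and independence for
windows with small overlap. Our contribution beyond theirs is to handle $n$
arrivals in $O(H_s(n))$ work rather than $O(n)$, and in constant depth, together
with the parallel queries. Geometrically growing buckets come from exponential
histograms~\cite{DGIM02}, and choosing a level by the trailing zeros of a counter
appears in the waves of~\cite{GT02}.

In the minibatch model, H\"ubschle-Schneider and Sanders~\cite{HS19} treat
distributed reservoir sampling and leave sliding windows for future work. We know
of no earlier improvement to the parallel sliding-window bounds
of~\cite{TT19}.\footnote{As written, the insertion in~\cite{TT19} keeps slot
labels when it downsamples. For $s=2$ and two minibatches of size two, the older
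pair then answers $\smp(2,4)$ with probability $\frac23\cdot\frac12=\frac13$
instead of $\frac16$. Redrawing the labels repairs this at no asymptotic cost.
Our proofs do not use that algorithm.} Dart throwing, the encoding of a
permutation by left-to-right minima, and giving more trials to the few items that
remain are standard in nearly constant-time parallel
algorithms~\cite{Hag91,MV91}. We use them in Section~\ref{sec:const}.

\section{Preliminaries and Notation}

At \emph{time} $N$, the elements at \emph{positions} $0,\dots,N-1$ have arrived,
and position $p$ has \emph{age} $N-p$. The window of size $w$ consists of the ages
in $[w]=\{1,\dots,w\}$. A $q$-permutation of a set is a sequence of $q$ distinct
members. We assume that $s\le W$ and that $s$ is a power of two; rounding up
changes our bounds by constant factors. The sequence of operations is fixed
independently of the random choices. Elements are opaque, so an element can be
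returned only if it was copied while its minibatch was being inserted.

As in~\cite{TT19}, we use the work-depth model with concurrent reads,
arbitrary-winner concurrent writes, and nested parallel loops that start in unit
depth. A word holds an element or a position. Arithmetic, bitwise operations,
$\lfloor\log_2x\rfloor$, and drawing a uniform integer from a range have unit
cost. We measure space in words, which also bounds the number of stored elements.
Logarithms inside $O(\cdot)$ are taken to be at least $1$.

We rely on the following results. Here \emph{whp} means with probability
$1-O(1/k)$.

\begin{theorem}[Known primitives]\label{thm:known}
The following can be done in $O(k)$ words on inputs of size $k$.
\begin{enumerate}[label=(\alph*)]
\item \cite{Hag91} Generate a uniform permutation of $[k]$, in $O(k)$ expected
work and $O(\log^*k)$ expected depth.
\item \cite{BH91} Given a multiset of integers, construct an injection from its
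distinct values into $[O(k)]$ that can be evaluated in constant time. This takes
$O(\log^*k)$ steps of $O(k/\log^*k)$ processors whp.
\item \cite{BH95} Given an array with $U$ marked items, assign them distinct cells
in a segment of length $O(U)$, within the bounds of (b).
\item \cite{FRW88} Find the first $1$ in a bit array, deterministically, in $O(k)$
work and $O(1)$ depth.
\item \cite{BSV93} Find the nearest smaller entry on each side of every entry of
an array, deterministically, in $O(\log\log k)$ steps of $O(k/\log\log k)$
processors.
\item \cite{Col88} Sort, deterministically, in $O(k\log k)$ work and $O(\log k)$
depth.
\end{enumerate}
\end{theorem}

We also use multiply-shift hashing~\cite{DHKP97}. For $M$ a power of two, a
function into $M$ cells can be drawn and evaluated in constant time, and two
distinct words collide with probability at most $2/M$.

\section{Parallel Sampling from a Sliding Window}

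The task \swor{} has two operations. The operation $\ins(B)$ appends a minibatch.
For $q\le\min\{s,w\}$ and $w\le\min\{W,N\}$, the operation $\smp(q,w)$ returns a
uniform $q$-permutation of the window of size $w$.

Call the answers \emph{fresh} if the answer for a window starting at position $p$
remains uniform when conditioned on the answers to all earlier queries posed at
times at most $p+4s$. In particular, fresh answers on pairwise disjoint windows
are mutually independent.

\emph{Can an insertion pay only for the elements that it is forced to read?} The
main result of this section shows that it can.

\begin{theorem}\label{thm:main}
There is a data structure for \swor{} with fresh answers that uses $O(H_s(W))$
words in the worst case and supports the following operations:
\begin{enumerate}[label=(\roman*)]
\item $\ins(B)$, where $|B|=n$, in $O(H_s(\min\{n,W\}))$ work and $O(1)$ depth,
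both in the worst case; and
\item $\smp(q,w)$ in $O(q)$ expected work and $O(\log^*q)$ expected depth.
\end{enumerate}
\end{theorem}

\paragraph{Work Lower Bound.} A query has to write $q$ outputs. The other bounds
follow from inclusion probabilities, as for the space bound of~\cite{GL08}.

\begin{lemma}\label{lem:lb}
Any algorithm for \swor{} reads at least $H_s(\min\{n,W\})$ elements in expectation
from each minibatch of size $n$. At time $N$, it stores at least
$H_s(\min\{N,W\})$ elements in expectation.
\end{lemma}
\begin{proof}
For $a\le\min\{N,W\}$, the query $\smp(\min\{s,a\},a)$ returns the element of age
$a$ with probability $\min\{1,s/a\}$. So this element is stored with at least that
probability. If $a\le n$, it can be stored only if the latest insertion read it.
Sum over $a$.
\end{proof}

\subsection{Storing Samples in Staggered Lanes}

Let $m_j=2^js$, and let $L\ge0$ be the least integer with $m_{L+1}\ge W$. A
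\emph{level-$j$ block} is an interval of positions $[bm_j,(b+1)m_j)$, where
$b\ge0$ is an integer. The structure has $s$ \emph{lanes}. For $i\in[s]$ and
$j\ge1$, define the \emph{cut}
\[
  c_{i,j}(N)=m_j\left\lfloor\frac{N-d_{i,j}}{m_j}\right\rfloor,
  \qquad\text{where}\quad d_{i,j}=2m_j+2^{j-1}(2i-1).
\]
Cuts are nondecreasing in $N$. Since $2m_j<d_{i,j}<3m_j$, we have
\begin{equation}\label{eq:cut}
  2m_j<N-c_{i,j}(N)<4m_j ,
\end{equation}
and hence $c_{i,j+1}(N)<c_{i,j}(N)$. The \emph{parts} of lane $i$ at time $N$ are
\begin{itemize}
\item the level-$j$ blocks inside $[c_{i,j+1}(N),c_{i,j}(N))$, for $1\le j\le L$;
and
\item the singletons $\{p\}$ with $p\ge0$ and $c_{i,1}(N)\le p<N$.
\end{itemize}
For example, take $s=2$, $W=16$ and $N=50$. Lane 1 divides $[0,32)$ into blocks of
size 8 and $[32,40)$ into blocks of size 4. Lane 2 does the same with $[0,24)$ and
$[24,36)$. The remaining positions are singletons.

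The following claim is immediate from~\eqref{eq:cut}.

\begin{claim}\label{cl:parts}
The parts of a lane partition a suffix of the stream that contains every
admissible window. Ages up to $4s$ are singletons, and every singleton has age
less than $8s$. Each level has at most five blocks, and their positions have ages
strictly between $2m_j$ and $8m_j$, where $j$ is the level.
\end{claim}

For each part $P$, lane $i$ keeps a \emph{representative} $X_i(P)\in P$, stored
with its element. Singletons are served by one circular buffer of the last $8s$
elements. The block $[bm_j,(b+1)m_j)$ uses the array cell $(i,j,b\bmod5)$. The
total space is $O(s(L+1))=O(H_s(W))$. By Claim~\ref{cl:parts}, the age of a
position leaves at most two possible levels, so we can find its part in constant
time.

\subsection{Handling Minibatch Arrival}

Let a minibatch of size $n$ advance the time from $N$ to $N'=N+n$. A block of lane
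$i$ is \emph{new} if it is a part at time $N'$ but not at time $N$. Call the pair
$(i,j)$ \emph{active} if $j\le L$ and $c_{i,j}(N')>c_{i,j}(N)$.

A new level-$j$ block $P$ starts at or after $c_{i,j+1}(N')\ge c_{i,j+1}(N)$. If it
started before $c_{i,j}(N)$, it would already have been a part. Thus
$P\subseteq[c_{i,j}(N),c_{i,j}(N'))$, and $(i,j)$ is active. Because blocks are
aligned, $P$ is a disjoint union of smaller old parts and positions of the
minibatch. Algorithm~\ref{alg:insert} uses this to skip all intermediate merges.

\begin{algorithm}[ht]
\caption{$\ins(B)$ --- direct construction of new blocks}\label{alg:insert}
\For{each active $(i,j)$ and each new level-$j$ block $P$ of lane $i$,
\textbf{\upshape in parallel}}{
  $v\gets$ a uniform position in $P$\label{ln:v}\;
  \lIf{$v\ge N$}{$X_i(P)\gets v$, with its element read from $B$}
  \lElse{$X_i(P)\gets X_i(Q)$, where $Q$ is the old part of lane $i$ containing $v$}
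}
Copy the last $\min\{n,8s\}$ elements of $B$ to the buffer, and set $N\gets N'$\;
\end{algorithm}

All reads refer to the old state: the results go first to a temporary array and
are then copied to their cells.

\begin{lemma}\label{lem:inv}
At every time, the representatives of all parts of all lanes are independent, and
each is uniform in its part.
\end{lemma}
\begin{proof}
We use induction on the insertions. Let $P$ be new. A position of $P$ in the
minibatch is chosen with probability $1/|P|$. A position in an old part
$Q\subseteq P$ is chosen with probability $(|Q|/|P|)(1/|Q|)=1/|P|$. The
representative of any current part depends only on its own draw $v$, if it has
one, and on the old representatives of its lane inside it. These collections are
disjoint for different parts, which gives independence.
\end{proof}

It remains to find the active pairs without examining every level.

\begin{lemma}\label{lem:insert}
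Algorithm~\ref{alg:insert} takes $O(H_s(\min\{n,W\}))$ work and $O(1)$ depth.
\end{lemma}
\begin{proof}
The cut $c_{i,j}$ advances exactly at the times $t$ with
\[
  t\equiv 2^{j-1}(2i-1)\pmod{2^js}.
\]
Each positive integer $t$ satisfies this for exactly one pair. Indeed, $j-1$ must
be the number of trailing zeros of $t$, and then $2i-1=(t/2^{j-1})\bmod2s$. This
pair can be computed in constant time.

Let $J$ be the largest $j\in[L]$ with $m_j\le n$, or $J=0$ if there is none.
Examine all $sJ$ pairs with $j\le J$. If $J<L$, also examine the pair of every
multiple of $2^J$ in $(N,N']$, ignoring levels above $L$. This finds all the other
active pairs. As $n<m_{J+1}$ in this case, each is found once, and there are at
most $\lceil n/2^J\rceil\le\min\{n,2s\}$ multiples.

A pair has at most five new blocks, each built in constant time. The work is
therefore $O(sJ+\min\{n,s\})$. If $J\ge1$, then $m_J\le\min\{n,W\}$, and the bound
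follows. The temporary array has size $O(s(L+1))$.
\end{proof}

\subsection{Single-Element Sampler}

During a query, we refer to elements by age. Lane $i\le q$ supplies an age $t_i$
that is uniform on $\{i,\dots,w\}$, together with its element.
Algorithm~\ref{alg:draw} does this with the thinning idea of~\cite{BOZ09}.

\begin{algorithm}[ht]
\caption{$\draw(i,w)$ --- one draw from the ages $i,\dots,w$}\label{alg:draw}
$P\gets$ the part of lane $i$ containing age $w$\;
\lIf{$P$ is a singleton}{\Return a uniform age in $\{i,\dots,w\}$}
Flip a coin with heads probability $|P|/(w-i+1)$\;
\lIf{heads, and $X_i(P)$ is in the window}{\Return $X_i(P)$}
$v\gets$ a uniform member of $R$, the set of ages $\ge i$ that are younger than all of $P$\;
\Return $X_i(Q)$, where $Q$ is the part of lane $i$ containing $v$\;
\end{algorithm}

\begin{lemma}\label{lem:draw}
The ages $t_i=\draw(i,w)$, $i\in[q]$, are independent, and $t_i$ is uniform on
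$\{i,\dots,w\}$. Each takes constant time.
\end{lemma}
\begin{proof}
If $P$ is a singleton, the whole window is in the buffer. Otherwise, let $P$ have
level $j$. By~\eqref{eq:cut}, $w-i+1\ge|R|>2m_j-s\ge|P|$, so the coin is well
defined. Each age of $P$ in the window is returned with probability
$\frac{|P|}{w-i+1}\cdot\frac1{|P|}$. The remaining probability is $|R|/(w-i+1)$.

The ages below $i$ are singletons, so $R$ is a union of parts. By
Lemma~\ref{lem:inv}, their representatives are uniform and independent of $X_i(P)$.
Hence the last line spreads the remaining probability uniformly over $R$.
Independence across lanes also follows from Lemma~\ref{lem:inv}.
\end{proof}

\subsection{Multiple-Element Sampler}

Floyd's algorithm repairs collisions one after another, and one repair can cause
another. We avoid such chains by redrawing every output among the $q$ youngest
ages from a single permutation.

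Let $V=\{t_1,\dots,t_q\}\setminus[q]$. A \emph{holder set} is a set $K\subseteq[q]$
such that $i\mapsto t_i$ is a bijection from $K$ to $V$.

\begin{algorithm}[ht]
\caption{$\smp(q,w)$ --- sampling without replacement}\label{alg:sample}
\lFor{$i\in[q]$ \textbf{\upshape in parallel}}{$t_i\gets\draw(i,w)$}
$K\gets$ any holder set\label{ln:K}\;
$\pi,\sigma\gets$ two independent uniform permutations of $[q]$\label{ln:perm}\;
\lFor{$i\in[q]$ \textbf{\upshape in parallel}}{$y_i\gets t_i$ if $i\in K$, and $y_i\gets\pi(i)$ otherwise}
\Return the elements of ages $y_{\sigma(1)},\dots,y_{\sigma(q)}$\;
\end{algorithm}

The ages $\pi(i)$ are at most $s$, so their elements are in the buffer.

\begin{lemma}\label{lem:wor}
Suppose that $t=(t_1,\dots,t_q)$ is distributed as in Lemma~\ref{lem:draw}, and
that $(\pi,\sigma)$ is independent of $(t,K)$. Then Algorithm~\ref{alg:sample}
returns a uniform $q$-permutation of $[w]$.
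\end{lemma}
\begin{proof}
Let $V_i=\{t_1,\dots,t_i\}\setminus[q]$. Given $V_{i-1}$, step $i$ adds any
particular unused age above $q$ with probability $1/(w-i+1)$, and otherwise adds
nothing. The ages above $q$ in ordinary sampling without replacement from $[w]$
follow the same Markov chain. So $V$ is distributed as $S\setminus[q]$, where $S$
is a uniform $q$-subset of $[w]$.

Given $(t,K)$, the set $\pi([q]\setminus K)$ is a uniform subset of $[q]$ of size
$q-|V|$. This is also the law of $S\cap[q]$ given $S\setminus[q]=V$. Thus
$\{y_1,\dots,y_q\}$ is distributed as $S$, and $\sigma$ orders it uniformly.
\end{proof}

\begin{lemma}\label{lem:fresh}
Consider a query whose window starts at position $p$. Let $\mathcal F$ be the list
of answers to earlier queries posed at times at most $p+4s$. If $(\pi,\sigma)$ is
independent of $(\mathcal F,t,K)$, then the answer is uniform given $\mathcal F$.
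\end{lemma}
\begin{proof}
Assume that $\mathcal F$ is nonempty, and let $\tau$ be the moment just after its
last query. \emph{Mask} a representative by replacing it with $\bot$ if its
position is less than $p$. At moment $\tau$, all blocks have ages above $4s$, so
all their masked representatives equal $\bot$.

An insertion decides which representative to copy from $v$ and the time alone.
Hence, from $\tau$ on, the masked representatives are functions of the draws $v$
made after $\tau$. The result of \draw{} depends only on masked representatives and
its own random choices. So $t$ is independent of $\mathcal F$, and we can apply
Lemma~\ref{lem:wor} conditionally on $\mathcal F$.
\end{proof}

\subsection{Total Cost of \swor}

To find $K$, construct the injection $h$ of Theorem~\ref{thm:known}(b) for the
values $t_i$. Each $i$ with $t_i>q$ writes $i$ to cell $h(t_i)$, and the winners
form $K$. If the construction exceeds its time bound, which has probability
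$O(1/q)$, sort the pairs $(t_i,i)$ instead and take the first index of each value
above $q$.

Only afterwards, generate $\pi$ and $\sigma$ by Theorem~\ref{thm:known}(a). They are
then independent of $(\mathcal F,t,K)$, however the winners were chosen. A query
takes $O(q)$ words, $O(q)$ expected work, and $O(\log^*q)$ expected depth. Together
with Lemmas~\ref{lem:insert} and~\ref{lem:fresh}, this proves
Theorem~\ref{thm:main}.

\section{Parallel Sampling in Constant Depth}\label{sec:const}

Only lines~\ref{ln:K} and~\ref{ln:perm} of Algorithm~\ref{alg:sample} have
nonconstant depth. This section gives two ways to remove that cost. The first gives
up freshness and makes every bound hold in the worst case.

\begin{theorem}\label{thm:static}
After $O(H_s(W))$ work of data-independent preprocessing, \swor{} can be solved in
$O(H_s(W))$ words, with $O(H_s(\min\{n,W\}))$ work per insertion, $O(q)$ work per
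query, and $O(1)$ depth for both. All these bounds hold on every execution.
\end{theorem}

The second keeps freshness. Call concurrent writes \emph{oblivious} if the winner
is chosen by a fixed, otherwise arbitrary rule that sees only the competing writes.
The priority rule is an example.

\begin{theorem}\label{thm:fresh}
With oblivious concurrent writes, the expected query depth in
Theorem~\ref{thm:main} can be reduced to $O(1)$. This takes $O(s\log\log s)$
preprocessing work and $O(s\log\log s)$ additional words, none of which holds a
stream element. For $W\ge s\log^{\varepsilon}s$, with $\varepsilon>0$ fixed, the
total space remains $O(H_s(W))$.
\end{theorem}

\subsection{Storing and Retrieving Permutations}

Since $q$ is not known in advance, one stored object must serve many sizes. Let $z$
be an array of $O(k)$ distinct positive integers that contains $1,\dots,k$ in
uniformly random relative order. A \emph{$k$-table} consists of $z$ and three values
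for each entry $x$: its nearest smaller entries $\ell(x)$ and $r(x)$ on the left and
right, if they exist, and the minimum $\mu(x)$ of the prefix ending at $x$.

Theorem~\ref{thm:known}(e) computes $\ell$ and $r$. To obtain $\mu$, flag the entries
that have no $\ell$, and apply the same result to find the nearest flag at or to the
left of each entry.

\begin{lemma}\label{lem:table}
For any $q\le k$, a uniform permutation of $[q]$ can be read from a $k$-table
deterministically, in $O(k)$ work and $O(1)$ depth.
\end{lemma}
\begin{proof}
Deleting the entries above $q$ leaves a uniform arrangement of $[q]$. Its
consecutive pairs $(x,y)$ are of two kinds:
\begin{itemize}
\item adjacent entries of $z$ that are both at most $q$; and
\item pairs $(\ell(e),r(e))$ with $e>q$ and $\ell(e),r(e)\le q$.
\end{itemize}
Indeed, if $x$ and $y$ are consecutive but not adjacent, take $e$ to be the least
entry between them. Conversely, all entries between $\ell(e)$ and $r(e)$ are at least
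$e$. So the consecutive pairs can be found in one parallel pass.

Cut the arrangement before each left-to-right minimum, and close each piece into a
cycle. This is a bijection from arrangements to permutations; its inverse starts each
cycle at its minimum and lists the cycles by decreasing minimum. The piece containing
$x\le q$ starts at $\mu(x)$, which the deletion does not affect. Thus $x$ maps to its
successor $y$ if $y$ exists and $y>\mu(x)$, and to $\mu(x)$ otherwise.
\end{proof}

We always take $k$ to be the least power of two that suffices, so the work is $O(q)$.

\subsection{Queries with Reused Randomness}\label{sec:static}

We now prove Theorem~\ref{thm:static}. The idea is to make each lane periodic, so that
the possible collisions are known beforehand.

\paragraph{Insertion.}
Draw independent uniform shifts $u_i,u'_i\in\{0,\dots,m_{L+1}-1\}$ for $i\in[s]$, and
keep two copies of the lanes. In the first copy, line~\ref{ln:v} of
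Algorithm~\ref{alg:insert} chooses the position $v\in P$ with $v\equiv u_i\pmod{|P|}$.
The second copy uses $u'_i$. Lemma~\ref{lem:insert} still applies. Part sizes are powers
of two, so by induction
\begin{equation}\label{eq:periodic}
  X_i(P)\equiv u_i\pmod{|P|}
\end{equation}
for every part of the first copy, and likewise for the second.

\paragraph{Preprocessing.}
Build two independent $k$-tables for each power of two $k\le2s$, using sequential
Fisher--Yates shuffles. For each power of two $m\le W$, partition the indices in
$[\min\{s,2m\}]$ into classes by $u_i\bmod m$, and separately by $u'_i\bmod m$. Store each
class as an increasing array, and record the class and rank of every index. For $m\le s$,
counting sort does this in $O(m)$ work. For $m>s$, split the classes for $m/2$ by one more
bit in $O(s)$ work. The total work and space are $O(H_s(W))$.

\paragraph{Drawing the Ages.}
If $w\le2q$, the window is in the buffer. Read a permutation of $[w]$ from a table and use
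its first $q$ entries.

Otherwise, let $m$ be the power of two with $m\le w-q<2m$. Then $m>w/4$ and $q<2m$. For
$i\in[q]$, let $x_i\in(q+m,q+2m]$ be the age whose position is congruent to $u_i$ modulo
$m$. Define $x'_i\in(q,q+m]$ in the same way from $u'_i$. These ages are uniform in their
ranges and mutually independent. Replace \draw{} with two steps.
\begin{enumerate}[label=Step~\roman*:,leftmargin=4.5em]
\item Flip a coin with heads probability $m/(w-i+1)$. If it shows heads and $x_i\le w$, set
$t_i=x_i$.
\item Otherwise, draw $v$ uniformly from $\{i,\dots,q+m\}$. Set $t_i=v$ if $v\le q$, and
$t_i=x'_i$ if $v>q$.
\end{enumerate}
Step~i gives probability $1/(w-i+1)$ to each age in $(q+m,w]$, and Step~ii spreads the rest
uniformly over $\{i,\dots,q+m\}$. So $t$ has the distribution of Lemma~\ref{lem:draw}.

The required elements are stored. If $x_i\le w$, then by Claim~\ref{cl:parts} its part in
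lane $i$ is a singleton or has size less than $w/2<2m$. That size therefore divides $m$, and
\eqref{eq:periodic} shows that $x_i$ is the representative. The same holds for $x'_i$ in the
second copy.

\paragraph{Finding the Holders.}
Two ages chosen in Step~i coincide exactly when their indices share a class of $u\bmod m$.
Two ages above $q$ chosen in Step~ii coincide exactly when their indices share a class of
$u'\bmod m$. Ages from different steps never coincide. So $K$ can consist of the first index
in each $u$-class that chose $x_i$, and the first index in each $u'$-class that chose $x'_i$.

The members of a class that lie in $[q]$ form a prefix of its array. The last of them
recognizes itself by looking at the next entry, and applies Theorem~\ref{thm:known}(d) to the
prefix, with scratch space reserved for that class. The prefixes have total length $2q$, so
this takes $O(q)$ work and $O(1)$ depth.

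Finally, read $\pi$ and $\sigma$ from the two tables. The set $K$ is determined by $t$, and
$t$ is independent of the tables, so Lemma~\ref{lem:wor} applies. This proves
Theorem~\ref{thm:static}.

\subsection{Queries with Fresh Randomness}

We now prove Theorem~\ref{thm:fresh}. Insertion and \draw{} remain as in
Algorithms~\ref{alg:insert} and~\ref{alg:draw}. Let $k<2q$ be the least power of two with
$k\ge q$, and put $\lambda=\log_2k$ and $D=\lceil\log_2\lambda\rceil$. We assume that $k$
exceeds a large constant, since smaller queries can be answered sequentially.

\begin{lemma}\label{lem:hash}
A holder set can be found in $O(k)$ expected work, $O(1)$ expected depth, and $O(kD)$ words.
\end{lemma}
\begin{proof}
Initially, all indices with $t_i>q$ are \emph{unresolved}. A \emph{stage} uses $e$ tables of
size $M$, rounded up to a power of two, with new independent hash functions. Every unresolved
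$i$ writes $i$ to the cell of $t_i$ in each table and reads the winners. It becomes resolved if
some winner has the value $t_i$. It joins $K$ if it wins somewhere and sees no smaller winner
with its value. Indices with equal values see the same winners, so they are resolved together
and exactly one of them joins $K$.

If $U$ indices enter a stage, it takes $O(k+e+eU)$ work and $O(1)$ depth. The tables need no
initialization, as each cell that is read has just been written. An index stays unresolved only
if its value collides with another value in every table. This has probability at most
$(2U/M)^e$. Run three stages:
\[
  (e,M)=(1,\,2kD),\qquad(2D,\,4k),\qquad(2\lambda,\,4k/\lambda).
\]
In expectation, at most $k/D$ indices enter the second stage, and at most
$k2^{-2D}\le k/\lambda^2$ enter the third. The expected work is thus $O(k)$.

By Markov's inequality, at most $k/\lambda$ indices enter the third stage with probability at
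least $1-1/\lambda$. In that case, some index survives it with probability at most
$k2^{-2\lambda}=1/k$. If any index survives, compute $K$ by sorting. This happens with
probability $O(1/\lambda)$ and costs $O(k\lambda)$ work and $O(\lambda)$ depth.
\end{proof}

Each query also needs two unused $k$-tables. We first show how to build one with few processors.

\begin{lemma}\label{lem:attempt}
There is a procedure that runs for $O(D)$ steps on $\lceil k/D\rceil$ processors in $O(k)$ words,
and aborts with probability $O(1/\lambda)$. Conditioned on not aborting, it produces a $k$-table.
\end{lemma}
\begin{proof}
We place the items $1,\dots,k$ in an array of $8k$ cells. A \emph{throw} by an item picks a uniform
cell. It succeeds if the cell is unoccupied and no other item picks it in the same round. To test
this, each throw writes its item to a scratch copy of the cell, and marks the cell for this round
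if it reads back a different item. Suppose that a round has at most $k$ throws. Given the past and
the throws of other items, the throws of one item fail independently, each with probability at most
$1/4$.

In the first phase, each processor owns at most $D$ items. For $5D$ rounds, it throws once per round
for its first unplaced item, if any. It has an item left only if at least $4D$ throws fail. This has
probability at most $2^{5D}4^{-4D}\le\lambda^{-3}$. By Markov's inequality, at most $k/\lambda^2$
items remain with probability at least $1-1/\lambda$.

In the second phase, list the remaining items by Theorem~\ref{thm:known}(c). Abort if this exceeds
its time bound or needs a segment longer than $k/\lambda$, which has probability $O(1/\lambda)$.
Every listed item now makes $\lambda$ simultaneous throws and takes its first successful one, found
by Theorem~\ref{thm:known}(d). Abort if some item has none, which has probability at most
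$k4^{-\lambda}=1/k$. This phase takes $O(D)$ steps when simulated on our processors.

Applying a fixed permutation of the cells to all throws preserves their distribution, which throws
succeed, and the input to the listing step. With oblivious writes, it therefore also preserves the
probability of aborting. So, conditioned on not aborting, the placement is a uniform injection. Give
each empty cell $c\in[8k]$ the value $k+c$, and compute $\ell$, $r$ and $\mu$ in $O(D)$ further steps.
\end{proof}

\begin{lemma}\label{lem:pipe}
With $O(kD)$ words and $O(kD)$ preprocessing work, independent $k$-tables can be supplied on request,
each in $O(k)$ expected work and $O(1)$ expected depth.
\end{lemma}
\begin{proof}
Pad the procedure of Lemma~\ref{lem:attempt} to exactly $T=O(D)$ steps. Keep $T$ independent runs in
separate memory, having completed $0,1,\dots,T-1$ steps. A request advances all of them by one step,
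in $O(T\lceil k/D\rceil)=O(k)$ work and $O(1)$ depth. It takes the result of the run that finishes and
starts a new run in its place.

If the finished run aborted, repeat the procedure until it succeeds. This case has probability
$O(1/\lambda)$ and costs $O(k)$ work and $O(D)$ depth in expectation.
\end{proof}

Keep one such pipeline for each power of two $k\le s$, for a total of $O(s\log\log s)$ words. A query
finds $K$ by Lemma~\ref{lem:hash}, requests two tables, and reads $\pi$ and $\sigma$ by
Lemma~\ref{lem:table}. Each table is used once. Since writes are oblivious, an unused table has no
influence on $K$ or on earlier answers, and depends only on its own random choices. Thus $(\pi,\sigma)$
is independent of $(\mathcal F,t,K)$, and Lemma~\ref{lem:fresh} gives freshness. Finally,
$W\ge s\log^{\varepsilon}s$ implies $s\log\log s=O(H_s(W))$. This proves Theorem~\ref{thm:fresh}.

\section{Conclusion}

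For sliding-window sampling from minibatches, optimal space, optimal work for every operation, and
constant depth can be achieved together in the worst case. Requiring independent samples leaves the
insertion bounds unchanged, but our query bounds then hold only in expectation. Two cases remain open
for fresh queries with linear work, constant depth, and an optimal number of words: the range
$W/s=(\log s)^{o(1)}$, and concurrent writes resolved by an adversary who sees all of memory. In both,
the best depth we prove is $O(\log^*q)$.

\end{document}
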